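\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
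\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Set gradings on classical Lie algebras]{Classification of set gradings on classical simple Lie algebras and their forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B70; secondary 16W10, 16W50, 17B20.}
\keywords{Set grading; non-group grading; involution; classical Lie algebra; classification.}

\begin{abstract}
We classify, up to equivalence, all gradings in the sense of Patera and Zassenhaus, with no grading group assumed, on the classical central simple Lie algebras of types other than $A_1$ and $D_4$, over any field of characteristic zero. The invariants are a group grading on an associative algebra with involution and a finite set of relations of length four.
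\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When Patera and Zassenhaus \cite{PZ} proposed to classify the gradings on simple Lie algebras, a grading meant any direct sum decomposition in which the bracket of two summands lies in a summand. These are now called \emph{set gradings}. The assertion in \cite{PZ} that the index set always embeds in a semigroup is false \cite{E06}, and the theory has been developed for gradings by groups. On the classical Lie algebras, group gradings are classified over $\CC$ in \cite{BK,E10,EK} and over $\RR$ in \cite{BKR-Lie,EKR}. The real case rests on the classification of involutions on graded-division algebras in \cite{BKR}.

Those results do not settle the original problem, even for simple algebras. Elduque \cite{E21} used Steiner systems to construct set gradings in type $D_r$, $r\equiv1\pmod{12}$, that are not group gradings. His construction gives examples, but no description of the set gradings that can occur.

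\medskip

Our objective is to classify all set gradings on the classical central simple Lie algebras, over $\RR$, over $\CC$, and over any other field of characteristic zero. Such an algebra $\cL$ is the derived algebra of the skew elements of an associative algebra with involution $(\cR,*)$. We prove (Theorem~\ref{th:main}) that the set gradings on $\cL$ correspond bijectively to the pairs $(\Xi,N)$ of the following kind.
\begin{itemize}
\item $\Xi$ is a grading on $(\cR,*)$ by an abelian group. It comes from a graded hermitian module whose degrees satisfy no relations except those forced by the hermitian form and by the underlying graded-division algebra.
\item $N$ is a set of sums of four of these degrees, subject to two elementary conditions.
\end{itemize}
The set grading is obtained by merging the components of $\Xi$ whose degrees differ by an element of $N$. It is a group grading if and only if the subgroup generated by $N$ merges no further components. Over $\RR$ and $\CC$ the gradings $\Xi$ are known explicitly from the works cited above. Over other fields our theorem reduces the classification of set gradings to that of these group gradings.

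It follows that every set grading has a canonical refinement that is a group grading. In particular, the fine set gradings on these algebras are group gradings, as conjectured over $\CC$ in \cite[Conjecture 2]{PPS}. On the other hand, group gradings turn out to be rare. The compact algebra $\mathfrak{so}(n)$ has $\exp(\Theta(n^2\log n))$ classes of set gradings, and only $\exp(O(n^2))$ of them are group gradings. We do not treat the types $A_1$ and $D_4$, the exceptional types, or positive characteristic.

\medskip

Several ideas are borrowed. The use of a torus and homogeneous $\mathfrak{sl}_2$-triples follows the treatment of group gradings in \cite{E15}. We obtain a compatible compact form by the convexity method of Kempf and Ness \cite{KN}, using the observation, familiar from nice bases \cite{LW}, that the moment map is block diagonal. The resulting positive involution plays the part of the distinguished involution of \cite{BKR}. The exchange rule behind our conditions on $N$ is a version of the parallelogram property in \cite{Cam}.

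Sections~\ref{s:inv} and \ref{s:grad} contain background. In Section~\ref{s:generic} we define the invariants and state the classification. Section~\ref{s:killing} shows that every set grading is compatible with the Killing form. Sections~\ref{s:identity} and \ref{s:monomials} recover the associative structure over $\CC$. The invariants $\Xi$ and $N$ are constructed in Sections~\ref{s:Xi} and \ref{s:N}. In Section~\ref{s:last} we finish the proof and compare group and non-group gradings.

\section{Background on involutions}\label{s:inv}

Throughout, $\FF$ is a field of characteristic zero and $(\cR,*)$ is a finite-dimensional $\FF$-algebra that is central simple as an algebra with involution \cite{KMRT}. Its center $\KK$ is either $\FF$, or $\FF\oplus\FF\iota$ with $\iota^*=-\iota$ (the \emph{unitary} case). Let $n$ be the degree of $\cR$ and $\Tr:\cR\to\KK$ the reduced trace. Put $\eta=1$, $-1$ or $0$ according as $*$ is orthogonal, symplectic or unitary, and let
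\[
\cK=\{x\in\cR\mid x^*=-x\},\qquad \cL=[\cK,\cK].
\]
We assume that $n\ge3$ in the unitary case, that $n\geq4$ in the symplectic case, and that $n\geq7$, $n\neq8$ in the orthogonal case.

The algebras $\cL$ so obtained are exactly the central simple Lie algebras of types $A_r$, $B_r$, $C_r$ ($r\ge2$) and $D_r$ ($r\geq5$). We have $\cK=\cL$, or $\cK=\cL\oplus\FF\iota$ in the unitary case, and $\cL$ generates $\cR$. Every automorphism of $\cL$, and every grading on $\cL$ by an abelian group, extends uniquely to $(\cR,*)$. See \cite[Chapter X]{Jac} and \cite[Section 6]{EKR}. The Killing form is denoted by $\kappa$.

Now let $\FF=\CC$. Then $\cR$ is either $\End(V)$, or $\End(V)\times\End(V)^{\mathrm{op}}$ with the exchange involution. A compact real form of $\cL$ determines a positive conjugate-linear involution $\dagger$ on $\cR$, which commutes with $*$ and acts as $-1$ on the compact form. We give $\cR$ the inner product $\tr(bc^\dagger)$, where $\tr$ is the trace on $V$ or on $V\oplus V^*$. On $\cL$ it is proportional to $\kappa(x,y^\dagger)$. A computation with matrix units shows that, if $u$ runs through an orthonormal basis of $\cK$, then
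\begin{equation}\label{eq:sum}
\sum_u ucu^\dagger=\gamma\,(\Tr c-\eta c^*)\qquad(c\in\cR)
\end{equation}
for a constant $\gamma>0$.

Let $\Omega=\sum_u\ad u\otimes\ad u^\dagger$, where $u$ runs through an orthonormal basis of $\cL$. Up to a factor and an additive constant, this is the Casimir operator of $\cL\otimes\cL$. We have $\Lambda^2\cL\cong\cL\oplus\cY$, where $\cY$ is the kernel of the bracket. The modules $\Lambda^2\cL$ and $S^2\cL$ are multiplicity free, with the following Casimir eigenvalues (see \cite{LM}; the last constituent is absent for $\mathfrak{sl}_3$).
\[
\begin{array}{c|cc|cccc}
&\cL&\cY&\multicolumn{4}{c}{S^2\cL}\\\hline
\eta=0&2n&4n&0&2n&4n+4&4n-4\\
\eta=\pm1&2n-4\eta&4n-8\eta&0&2n&4n-4\eta&4n-16\eta
\end{array}
\]
The first two constituents of $S^2\cL$ form a copy of the module of symmetric elements of $\cR$. Our restrictions on $n$ give the following.

\begin{lemma}\label{lem:casimir}
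The projection of $\cL\otimes\cL$ onto $\cY$ is a polynomial in $\Omega$. The projections onto $\cL\subseteq\Lambda^2\cL$ and onto the first two constituents of $S^2\cL$ are polynomials in $\Omega$ and the flip.\qed
\end{lemma}

\section{Background on gradings}\label{s:grad}

\begin{definition}
A \emph{set grading} on $\cL$ is a decomposition $\Gamma:\cL=\bigoplus_s\cL^s$ into nonzero subspaces, called \emph{components}, such that each $[\cL^r,\cL^s]$ lies in a component. If this bracket is nonzero, the \emph{label} of that component is denoted by $r\cdot s$. We call $\Gamma$ a \emph{group grading} if the labels embed in a group compatibly with this partial product. Two set gradings are \emph{equivalent} if an automorphism of $\cL$ maps the components of one onto those of the other. A set grading is \emph{fine} if no other set grading refines it.
\end{definition}

As $\cL$ is simple, the group can always be taken to be abelian \cite[Proposition 1.12]{EK}. We write labels as superscripts, and degrees in an abelian group as subscripts.

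An element is \emph{homogeneous} if it lies in a component, and a subspace is \emph{graded} if it is spanned by homogeneous elements. A linear map is \emph{monomial} if it sends each component into a component. A monomial bijection of a graded subspace permutes the components of that subspace, and its inverse is monomial. If this permutation has a cycle of length $m$, then the spectrum on that cycle is invariant under the $m$-th roots of unity. The Leibniz rule gives the following remark.
\begin{itemize}
\item[(J)] Let $D$ be a monomial derivation and let $y,z$ be homogeneous. If $[Dy,z]$ and $[y,Dz]$ are nonzero, then they have the same label.
\end{itemize}

\begin{definition}
We say that $\Gamma$ is \emph{self-dual} if for each $s$ there is exactly one label $s^\vee$ with $\kappa(\cL^s,\cL^{s^\vee})\neq0$.
\end{definition}

For a self-dual grading, invariance of $\kappa$ shows that $r\cdot s=c$ implies $c^\vee\cdot r=s^\vee$. Hence the labels satisfy the \emph{cancellation law}: $r\cdot s=r\cdot s'$ implies $s=s'$.

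\section{Generic gradings and admissible sets}\label{s:generic}

\begin{example}\label{ex:so}
Grade $M_n(\RR)$ by $\ZZ_2^n$, giving the matrix unit in position $(i,j)$ the degree $e_i+e_j$. This grades $\mathfrak{so}(n)$ with one-dimensional components. Take a family of $4$-subsets of $\{1,\dots,n\}$, any two of which share at most one point. For each $\{i,j,k,l\}$ in the family, merge the components of degrees $e_i+e_j$ and $e_k+e_l$, and do the same for the other two pairings. The result is a set grading. The construction in \cite{E21} is of a similar kind, but starts from the root space decomposition.
\end{example}

Let $G$ be an abelian group, $T$ a finite subgroup, and $X=-X$ a finite union of cosets of $T$. These cosets are the \emph{blocks}, and $[x]$ denotes the block of $x\in X$. We say that $X$ is \emph{free} if $G/T$ is the abelian group generated by the blocks $i$ subject only to the relations $i+(-i)=0$. Thus $G/T$ has a factor $\ZZ$ for each pair of distinct opposite blocks, and a factor $\ZZ_2$ for each block with $i=-i$.

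\begin{definition}
Let $X$ be free. A $G$-grading $\Xi:\cR=\bigoplus_u\cR_u$ with $\cR_u^*=\cR_u$ is \emph{generic} if there are nonzero orthogonal idempotents $E_i\in\cR_0$, indexed by the blocks, with $\sum E_i=1$ and $E_i^*=E_{-i}$, such that:
\begin{itemize}
\item[(G1)] the algebras $E_i\cR_0E_i$ are simple, and $\cR_0\ne\FF$ in the unitary case;
\item[(G2)] $E_i\cR E_j=\bigoplus_{u\in i-j}E_i\cR_uE_j$;
\item[(G3)] $(E_i\cR_uE_j)(E_j\cR_vE_k)=E_i\cR_{u+v}E_k$ for $u\in i-j$ and $v\in j-k$, whenever $E_i\cR E_j$ and $E_j\cR E_k$ are nonzero.
\end{itemize}
\end{definition}

The relation $E_i\cR E_j\neq0$ is an equivalence relation on the blocks, and its classes give ideals of $\cR$. So either there is one class, or $\KK=\FF\times\FF$ and there are two opposite classes. We speak of the \emph{connected} and the \emph{disconnected} case. In the latter we call the elements of the two classes positive and negative.

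\begin{remark}
In the connected case $\cR=\End_\cD(\cV)$, where $\cD$ is a graded-division algebra with support $T$ and a degree-preserving involution, and $\cV$ is a graded $\cD$-module with support $X$ and a homogeneous hermitian or skew-hermitian form \cite[Theorem 3.1]{EKR}. The $E_i$ project onto the isotypic components of $\cV$. Over $\RR$, the algebras $\cD$ with their involutions are listed in \cite{BKR} and the forms in \cite{BKR-Lie}. In the disconnected case, $\Xi$ is a grading on one simple factor of $\cR$, copied to the other.
\end{remark}

\begin{definition}
Let $\Xi$ be generic and let $S=\{u\in G\mid\cL_u\ne0\}$, a subset of $X+X$. A set $N\subseteq S-S$ with $N=-N$ is \emph{admissible} if:
\begin{itemize}
\item[(N1)] $N\cap(X+X)=\{0\}$;
\item[(N2)] whenever $u,v,w\in X+X$ satisfy $u-v\in N$, $v-w\in N$ and $u-w\in(S-S)\cup(X+X)$, we have $u-w\in N$.
\end{itemize}
For $u,u'\in S$ we write $u\equiv u'$ if $u-u'\in N$. This is an equivalence relation, and it determines $N$. Let $\Gamma(\Xi,N)$ be the decomposition of $\cL$ into the sums of the $\cL_u$ over its classes.
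\end{definition}

\begin{theorem}\label{th:main}
Let $\cL$ be as in Section~\ref{s:inv}.
\begin{enumerate}
\item If $\Xi$ is generic and $N$ is admissible, then $\Gamma(\Xi,N)$ is a set grading.
\item Every set grading on $\cL$ has the form $\Gamma(\Xi,N)$.
\item The components of $\Xi$ and the relation $\equiv$ are determined by $\Gamma(\Xi,N)$. Hence $\Gamma(\Xi,N)$ and $\Gamma(\Xi',N')$ are equivalent if and only if an automorphism of $(\cR,*)$ maps the components of $\Xi$ onto those of $\Xi'$ and carries $\equiv$ to $\equiv'$.
\item $\Gamma(\Xi,N)$ is a group grading if and only if $\langle N\rangle\cap(S-S)=N$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Let $u\equiv u'$ and $v\equiv v'$, with $[\cL_u,\cL_v]\ne0\neq[\cL_{u'},\cL_{v'}]$. Then $\cR_uE_j\cR_v\neq0$ for some $j$, so $u=a-b$ and $v=b-c$ with $a,b,c\in X$. Likewise $u'=a'-b'$ and $v'=b'-c'$. Condition (N2), applied to $a-a'$, $b-b'$ and $c-c'$, gives $u+v\equiv u'+v'$.
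\end{proof}

Part (2) occupies Sections~\ref{s:killing}--\ref{s:N}. Parts (3) and (4) are proved in Section~\ref{s:last}.

\section{Set gradings and the Killing form}\label{s:killing}

In this section $\FF=\CC$ and $\Gamma$ is a set grading on $\cL$.

\begin{lemma}\label{lem:fitting}
Let $x$ be homogeneous, and suppose that $D=\ad x$ is not nilpotent. Write $\cL=C\oplus M$, where $D$ is nilpotent on $C$ and invertible on $M$. Then $C$ and $M$ are graded. The semisimple part $D'$ of $D$ is monomial and permutes the components of $M$ in the same way as $D$. If one of these components is fixed, then all are.
\end{lemma}

\begin{proof}
The subspace $M$ is the image of a power of $D$, so it is graded. Since $M+[M,M]$ is an ideal, $C$ is spanned by the projections along $M$ of the brackets $[y,z]$ with $y,z\in M$ homogeneous. Put $c_k=(-1)^k[D^ky,D^{-k}z]$. By (J), consecutive nonzero terms $c_k$ have the same label.

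Now $c_k$ is the image of $A^k(y\otimes z)$ under the bracket, where $A=-D\otimes D^{-1}$. The bracket maps the generalized $1$-eigenspace of $A$ to $C$, and the other generalized eigenspaces to $M$. So the projection of $c_k$ to $C$ is a polynomial in $k$. If it is nonzero for $k=0$, then the $c_k$ with $k\ge k_0$ are nonzero for some $k_0$, and lie in one component. The projection of $c_0$ is a linear combination of these $c_k$, because the projection onto a generalized eigenspace of $A$ is a polynomial in $A$ divisible by $A^{k_0}$. Hence $C$ is graded.

Choose $m$ such that $D^m$ fixes all components of $M$. On $M$, the operator $D'$ is $D$ times a polynomial in $D^m$. This proves the assertion about $D'$.

Let $M_1$ be the sum of the fixed components, and let $y\in M_1$ be a homogeneous eigenvector of $D'$, with eigenvalue $\lambda$. Let $z$ be homogeneous and suppose that $w=[y,z]\ne0$. If $z\in C$, then $w$ is a homogeneous eigenvector, so $w\in M_1$. If $z\in M$, then $w$ has no component of eigenvalue $\lambda$, so $[y,D'z]=(D'-\lambda)w\neq0$. By (J), $D'w$ lies in the component of $w$. Therefore $[M_1,C]\subseteq M_1$ and $[M_1,\cL]\subseteq M_1+C$.

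Choose a Cartan subalgebra of $\cL$ in $C$. Join two roots of $M$ if their difference is a root. By what we have shown, the roots of $M_1$ form a union of connected components of this graph. Suppose that $M_1\ne0$, and let $\Psi$ be one of them. The root spaces for $\pm\Psi$ generate a subalgebra that is normalized by $C$ and commutes with the other root spaces of $M$. It is an ideal, so $\pm\Psi$ exhausts the roots of $M$.

If $M_1\neq M$, then $\Psi$ and $-\Psi$ are different connected components, so no sum of two roots of $\Psi$ is a root. It follows that joined roots of $\Psi$ differ by a root of $C$. Hence $D'$ has a single eigenvalue on $M/M_1$, which is impossible on a cycle of length greater than $1$.
\end{proof}

Until Proposition~\ref{prop:selfdual} we assume that $\Gamma$ is fine. Let $\ft$ be the space of the $t\in\cL$ such that $\ad t$ is a scalar on every component, and let $\fm$ be the centralizer of $\ft$. Each component lies in a weight space of $\ft$. A semisimple derivation that preserves all components lies in $\ad\ft$, because its eigenspaces refine $\Gamma$. So Lemma~\ref{lem:fitting} has the following consequence.
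\begin{itemize}
\item[(T)] If $x$ is homogeneous and $\ad x$ preserves a component and is not nilpotent on it, then the semisimple part of $x$ lies in $\ft$.
\end{itemize}

\begin{lemma}\label{lem:triples}
\begin{enumerate}
\item The homogeneous elements of $\fm$ are semisimple.
\item Every homogeneous $e\notin\fm$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ of homogeneous elements with $h\in\ft$.
\item The centralizer in $\fm$ of any homogeneous element of $\cL$ is graded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\neq e\in\cL^s$ be nilpotent. By the Jacobson--Morozov theorem, $[[e,f],e]=2e$ for some $f$. We may keep only those homogeneous summands $f'$ of $f$ for which $0\ne[[e,f'],e]\in\cL^s$. Then $[e,f]$ is a sum of homogeneous elements that normalize $\cL^s$. Such elements form a set closed under brackets. By Jacobson's theorem on weakly closed sets \cite[Chapter II]{Jac}, one of them is not nilpotent on $\cL^s$. By (T), $\cL^s$ has nonzero weight. So $\fm$ has no nonzero homogeneous nilpotent elements.

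Suppose that a homogeneous $x\in\fm$ has nonzero nilpotent part $x_n$. Its semisimple part is then nonzero. With $C$ as in Lemma~\ref{lem:fitting}, the subalgebra $C\cap\fm$ is graded and reductive, and $x_n$ is a noncentral element of it. The last nonzero term of the sequence $(\ad x)^k(C\cap\fm)$ is graded and lies in both the kernel and the image of $\ad x_n$. So it consists of nilpotent elements, a contradiction.

(2) The element $e$ has nonzero weight, so it is nilpotent. In the argument above, take $f$ of the opposite weight. For any of the summands $f'$, the element $h=[e,f']$ is semisimple by (1) and acts nontrivially on $\cL^s$. So $h\in\ft$ by (T), and it remains to rescale $f'$.

(3) For elements of $\fm$ this follows from (1) and Lemma~\ref{lem:fitting}. For $e\notin\fm$, it suffices to show that the centralizer $Z$ of the triple $(e,h,f)$ is graded.

On the eigenspace of $\ad h$ with eigenvalue $k\ge1$, the monomial operator $(\ad e)^k(\ad f)^k$ has positive eigenvalues, so it fixes every component. These eigenvalues distinguish the isotypic parts. Hence the highest weight vectors of weight $k$ form a graded subspace, and so do the lowest weight vectors of weight $-k$.

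Let $M$ be the sum of the nontrivial irreducible submodules. Since $\cL=M+[M,M]$, the space $Z$ is spanned by the projections along $M$ of the elements
\[
c_i=[(\ad f)^iy,(\ad e)^iz]\qquad(0\le i\le k),
\]
where $y$ and $z$ are homogeneous highest and lowest weight vectors of weights $k$ and $-k$. For $i<k$ we have
\[
[f,[(\ad f)^iy,(\ad e)^{i+1}z]]=c_{i+1}+(i+1)(k-i)c_i\in M.
\]
So, if one projection is nonzero, then all the $c_i$ are nonzero, and they have the same label by (J). Each projection is a linear combination of the $c_i$, so it is homogeneous.
\end{proof}

\begin{lemma}\label{lem:finedual}
A fine set grading is self-dual.
\end{lemma}

\begin{proof}
It suffices to show that every homogeneous $x\neq0$ pairs with only one component.

First let $x\in\fm$. Let $C$ be its centralizer and $Z$ the center of $C$. Then $Z\subseteq\fm$, and $Z$ is graded by Lemma~\ref{lem:triples}(3). For $h\in Z$, put $M_h=[h,\cL]$, and let $\bar h\in Z$ be the element whose eigenvalues are the complex conjugates of those of $h$.

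Let $h,h'\in Z$ be homogeneous with different labels. We claim that $(\ad h)^{-1}\ad h'$ fixes no component of $M_h\cap M_{h'}$. Otherwise it has a homogeneous eigenvector $y$. Then some $h'-\lambda h$ centralizes $y$ while $h'$ does not, contrary to Lemma~\ref{lem:triples}(3).

On $M_h$, the operator $\ad\bar h$ is $(\ad h)^{-1}$ times a polynomial in a power of $\ad h$ that fixes all components. So $\ad\bar h$ is monomial, and the claim gives
\begin{equation}\label{eq:orth}
\kappa(h',\bar h)=\tr(\ad h'\ad\bar h)=0.
\end{equation}

Next, $\bar h$ is homogeneous. Indeed, let $y$ be homogeneous. By Lemma~\ref{lem:triples}(3), every homogeneous summand of $\bar h$ maps $y$ into the component of $[\bar h,y]$, and kills $y$ if $\bar h$ does. If there were two summands $k$ and $k'$, then $(\ad k)^{-1}\ad k'$ would fix all components of $M_k\cap M_{k'}$. This space is nonzero because $M_k$ generates $\cL$, so we would contradict the claim.

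The decomposition $\cL=Z\oplus[C,C]\oplus M_x$ is graded and orthogonal for $\kappa$. By \eqref{eq:orth} with $h=\bar x$, the element $x$ pairs only with the component of $\bar x$.

Now let $x=e\notin\fm$, with triple $(e,h,f)$, and let $z$ be homogeneous with $\kappa(e,z)\neq0$. Then $\kappa(h,[e,z])\ne0$, so $[e,z]$ has the label of $\bar h=h$. Hence $[e,z]$ is semisimple and normalizes the component of $e$. As $(\ad e)^2$ is injective on the $(-2)$-eigenspace of $\ad h$, we have $[[e,z],e]\neq0$. By (T), $[e,z]\in\ft$. Thus $(\ad e)^2z\in\CC e$, and so $z\in\CC f$.
\end{proof}

\begin{proposition}\label{prop:selfdual}
Every set grading on $\cL$ is self-dual. There is a compact real form for which the components are mutually orthogonal and $(\cL^s)^\dagger=\cL^{s^\vee}$.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is fine. For a hermitian inner product $p$ on $\cL$, let $F(p)$ be the squared norm of the bracket. Let $A$ be $p$-self-adjoint, with orthonormal eigenvectors $u_i$ and eigenvalues $a_i$, and let $\mu_{ij}^k$ be the structure constants. Along the geodesic $p_t=p(e^{tA}\,\cdot\,,\cdot)$ we have
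\[
F(p_t)=\sum_{i,j,k}|\mu_{ij}^k|^2e^{t(a_k-a_i-a_j)}.
\]
The derivative at $t=0$ is $\tr(Am_p)$, where
\[
m_p=\sum_i\bigl((\ad u_i)(\ad u_i)^\dagger-2(\ad u_i)^\dagger(\ad u_i)\bigr)
\]
and the adjoints are taken for $p$. This operator does not depend on the orthonormal basis. If the components are $p$-orthogonal, then $m_p$ preserves them, by the cancellation law. If $p=o$ comes from a compact form, then $m_o$ is a scalar.

The inner products that make the components orthogonal form a closed totally geodesic submanifold of the symmetric space of all inner products. Let $p$ be its point nearest to $o$. Then $o=p_1$ for an operator $A$ whose diagonal blocks are zero. So the derivative of the convex function $F(p_t)$ vanishes at $t=0$ and at $t=1$. Hence $a_k=a_i+a_j$ whenever $\mu_{ij}^k\ne0$, that is, $A$ is a derivation. The automorphism $e^{A/2}$ then shows that $p$ also comes from a compact form. Orthogonality and self-duality give $(\cL^s)^\dagger=\cL^{s^\vee}$.

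Now let $\Gamma$ be arbitrary. Take a fine refinement $\Gamma'$ and a compact form for $\Gamma'$. The space $\bigoplus_s\cL^s\otimes(\cL^s)^\dagger$ is stable under $\Omega$, and hence under the projection $\pi$ onto $\cY$. Let $x,y\in\cL^s$ be nonzero and homogeneous for $\Gamma'$. We must show that $x^\dagger$ and $y^\dagger$ have the same label in $\Gamma$. Since
\[
\langle\pi(x\otimes y^\dagger),y^\dagger\otimes x\rangle=-\|\pi(x\otimes y^\dagger)\|^2,
\]
this holds if $\pi(x\otimes y^\dagger)\neq0$. Otherwise $x\wedge y^\dagger$ lies in the summand $\cL$ of $\Lambda^2\cL$, whose nonzero elements are operators $\ad h$ and have rank at least $4$. Then $y^\dagger\in\CC x$ and $x^\dagger\in\CC y$, and the assertion holds again.
\end{proof}

A set grading over any field $\FF$ of characteristic zero is defined over a finitely generated subfield, which embeds in $\CC$. So it is self-dual as well.

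\section{The identity component}\label{s:identity}

Let $\Gamma$ be a set grading on $\cL$. Put
\[
\cA=\bigoplus_s\End(\cL^s),\qquad\cB_0=\sum_s\cL^s\cL^{s^\vee}\subseteq\cR.
\]
The space $\cB_0$ is stable under $*$, contains $1$, and its elements have reduced trace in $\FF$. For $b\in\cR$ and $z\in\cK$, put $\rho(b)z=bz+zb^*$. Let $\rho_0(b)\in\End(\cL)$ be the restriction of $\rho(b)$ to $\cL$, followed by the projection $\cK\to\cL$. The statements of this section are insensitive to field extensions, so we prove them over $\CC$, with $\dagger$ as in Proposition~\ref{prop:selfdual}.

\begin{lemma}\label{lem:rho}
We have $\rho_0(b)\in\cA$ if and only if $b\in\cB_0+\KK$.
\end{lemma}

\begin{proof}
Identify $\End(\cL)$ with $\cL\otimes\cL$ by the trace form. Then $\cA=\bigoplus_s\cL^s\otimes\cL^{s^\vee}$ is stable under $\Omega$ and the flip. The multiplication $m:\cL\otimes\cL\to\cR$ maps $\cA$ onto $\cB_0$, and its transpose is $m^t=\rho_0/2$. The operator $m^tm$ is a linear combination of the last three projections in Lemma~\ref{lem:casimir}, so it preserves $\cA$. Thus $\rho_0(\cB_0)\subseteq\cA$, and clearly $\rho_0(\KK)\subseteq\cA$.

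Conversely, $\cR=\operatorname{im}m+\KK$. The operator $mm^t$ is bijective on $\operatorname{im}m$ and preserves $\cB_0$. So, if $b\in\operatorname{im}m$ and $m^tb\in\cA$, then $b\in\cB_0$.
\end{proof}

\begin{lemma}\label{lem:iota}
In the unitary case, let $\cJ^\circ$ be the space of traceless symmetric elements of $\cB_0$. Then $\iota\cJ^\circ$ is zero or a component of $\Gamma$.
\end{lemma}

\begin{proof}
Project to the first factor of $\cR$, so that $\cL=\mathfrak{sl}(V)$, and let $\tau=\frac1n\tr_V$. By Lemma~\ref{lem:rho}, $\cJ=\CC\oplus\cJ^\circ$ is the space of the $f\in\End(V)$ such that $J_f:z\mapsto fz+zf-2\tau(fz)$ lies in $\cA$. For $f\in\cJ^\circ$ we have
\[
J_f^2u=f^2u+2fuf+uf^2-4\tau(fu)f-4\tau(f^2u).
\]
Let $u$ run through a homogeneous basis of $\cL$, orthonormal for $\tau(xy^\dagger)$. Since $\sum ucu^\dagger=n^2\tau(c)-c$, the element $\sum(J_f^2u)u^\dagger$ of $\cJ$ equals $(n^2-12)f^2$ plus a scalar. So $\cJ$ is closed under squares, and it contains the spectral projections of its hermitian elements.

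Let $e\in\cJ$ be a hermitian idempotent, $e\ne0,1$, and put $e^\circ=e-\tau(e)$. The eigenspaces of $J_e$ for $2$ and $0$ are $\mathfrak{sl}(eV)$ and $\mathfrak{sl}((1-e)V)$. Call their sum $\mathfrak{s}$. The other eigenspaces add up to $P\oplus\CC e^\circ$, where $P$ is the off-diagonal part. As $n\ge3$, the space $P=[\mathfrak{s},P\oplus\CC e^\circ]$ is graded. By orthogonality, $e^\circ$ is homogeneous.

If $e_1,e_2\in\cJ$ are orthogonal hermitian idempotents, then $e_1^\circ$, $e_2^\circ$ and their sum are homogeneous, so $e_1^\circ$ and $e_2^\circ$ have the same label. Therefore all hermitian elements of $\cJ^\circ$ are homogeneous. So $\cJ^\circ$, if nonzero, lies in one component $\cL^s$, and $s=s^\vee$.

Let $x\in\cL^s$ be orthogonal to $\cJ^\circ$, and take $g=e^\circ$, which is invertible. Then $J_gx\in\cJ^\circ$. As $J_g$ is self-adjoint and preserves $\cJ^\circ$, we get $J_gx=0$, that is, $gx=-xg$. By Lemma~\ref{lem:rho}, $\ad[g,x]\in\cA$. Its commutator with $J_g$ shows that $[[g,x],g]=-4g^2x$ lies in $\cJ^\circ$. So $\langle g^2x,x\rangle=0$, and $x=0$.
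\end{proof}

In the unitary case we extend $\Gamma$ to $\cK$. We add $\iota$ to the component $\iota\cJ^\circ$ if that is nonzero, and otherwise make $\FF\iota$ a new component. In all cases we now have a decomposition $\cK=\bigoplus_s\cK^s$ with $\cK^s\cK^{s^\vee}\subseteq\cB_0$, and $\rho(\cB_0+\KK)$ preserves its components. Indeed, for $f\in\cJ^\circ$ and $z\in\cL^s$, the element $\rho(f)z$ has a nonzero $\iota$-part only if $\cL^s=\iota\cJ^\circ$, and $\rho(f)\iota=2\iota f$.

\begin{proposition}\label{prop:B}
One of the spaces $\cB_0$ and $\cB_0+\KK$ is a subalgebra. In the unitary case, both are subalgebras only if $\cB_0=\FF$. Put $\cB=\cB_0+\KK$ if this is a subalgebra, and $\cB=\cB_0$ otherwise. Then $\cB$ is semisimple and stable under $*$, and:
\begin{itemize}
\item[(B1)] $\cK^s\cB\cK^{s^\vee}\subseteq\cB$;
\item[(B2)] $z-z^*\in\cK^s$ for all $z\in\cB\cK^s\cB$.
\end{itemize}
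\end{proposition}

\begin{proof}
Let $b,c\in\cB_0$. The operator $A=\rho(b)\rho(c)$ preserves the components of $\cK$, and
\begin{equation}\label{eq:rhorho}
Au=bcu+buc^*+cub^*+u(bc)^*.
\end{equation}
Summing over a homogeneous orthonormal basis of $\cK$, we get $\sum(Au)u^\dagger\in\cB_0$. By \eqref{eq:sum}, this says that
\[
(n-3\eta)\,bc-\eta\,cb+\Tr(bc)^*\in\cB_0.
\]
If $\eta=\pm1$, we interchange $b$ and $c$ and solve, using $n\neq2\eta,4\eta$. This gives $bc\in\cB_0$.

If $\eta=0$, we get $bc\in\cB_0+\KK$, and so $bc\in\cB_0$ whenever $\Tr(bc)\in\CC$. This holds if $b$ and $c$ are both symmetric or both skew. Suppose that $\cB_0$ is not a subalgebra. Then $fh=b+\lambda\iota$ for some $f,h,b\in\cB_0$, with $f$ symmetric, $h$ skew and $\lambda\ne0$. It follows that $\lambda\iota h=f(hh)-bh\in\cB_0+\KK$. Hence $\lambda\iota c=(cf)h-cb\in\cB_0+\KK$ for every $c\in\cB_0$, and $\cB_0+\KK$ is a subalgebra.

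If both spaces are subalgebras and $0\neq b\in\cB_0$ is traceless, then $\iota b\in\cB_0$. So $bb^\dagger$ and $\iota bb^\dagger$ both have trace in $\CC$, which is impossible.

The algebra $\cB$ is semisimple because it is stable under $\dagger$. Property (B1) follows from $xb^*y=(\rho(b)x)y-bxy$. Property (B2) follows from \eqref{eq:rhorho}, which shows that $z\mapsto bzc^*+czb^*$ is the operator $\rho(b)\rho(c)-\rho(bc)$.
\end{proof}

\section{Monomials in the complex case}\label{s:monomials}

Here $\FF=\CC$. Choose in $\cB$ a maximal family of nonzero orthogonal hermitian idempotents that have sum $1$ and are permuted by $*$. Then $\eps\cB\eps=\CC\eps$ for each member $\eps$. Otherwise we could split $\eps$ and $\eps^*$ by a hermitian element of $\eps\cB\eps$, chosen symmetric or skew if $\eps=\eps^*$.

A \emph{piece} is a nonzero element of one of the spaces $\eps\cK^s\eps'$. If $p$ and $q$ lie in this space, then $pq^\dagger\in\CC\eps$ and $q^\dagger p\in\CC\eps'$ by (B1). So the space has dimension at most $1$, and a piece is a multiple of a partial isometry from $\eps'$ onto $\eps$. A \emph{monomial} is a nonzero product of pieces. By (B1), $\cB$ is spanned by monomials.

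If $\eps'\ne\eps^*$, then $z\mapsto z-z^*$ embeds $\eps\cR\eps'$ in $\cK$. In this case, by (B2), the pieces in $\eps\cR\eps'$ form an orthogonal basis up to scalars.

\begin{proposition}\label{prop:monomials}
Any two monomials are proportional or orthogonal.
\end{proposition}

\begin{proof}
There are three cases.

\medskip
\emph{Case 1: the family has at least two orbits under $*$.}
Let $e_0$ be the sum of an orbit of smallest rank, and let $e=1-e_0$. Call the pieces in $e\cR e_0$ \emph{lines}. Let $y$ be a line and $p$ a piece in $e\cR e$. The bracket $[p-p^*,y-y^*]$ is homogeneous, so $py$ is a line or zero. In the same way, right multiplication by a piece in $e_0\cR e_0$ sends lines to lines or to zero.

The skew elements of $e\cR e$ generate this algebra, since $e$ has rank greater than $3$ in the orthogonal case. So $e\cR e$ is spanned by products of the pieces that it contains. Let $y$ and $y'$ be lines with $y'y^\dagger\neq0$. Then $y'\in e\cR e\cdot y$, so $y'$ is proportional to $my$ for one such product $m$. Hence $y'y^\dagger$ is itself such a product, and it sends lines to lines or to zero.

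It follows that the set of multiples of the lines, and of the products $y^\dagger y'$ of two lines, is stable under left multiplication by all pieces. This set contains the idempotents below $e_0$. Therefore every monomial in $e\cR e_0$ is a line. Any space $\eps\cR\eps'$ can be moved into $e\cR e_0$ by multiplying on both sides by monomials, and this preserves orthogonality. The assertion follows.

\medskip
\emph{Case 2: the family is $\{\eps,\eps^*\}$ and $\eps\cR\eps^*\neq0$.}
The pieces in $\cD=\eps\cR\eps$ form an orthogonal basis up to scalars. The pieces $u$ in $\eps\cR\eps^*$ are homogeneous elements of $\cK$, and we scale them so that $uu^\dagger=\eps$. The operator
\[
z\mapsto uzu^\dagger+u^\dagger zu=\rho(uu^\dagger)z-[u,[u^\dagger,z]]
\]
preserves the components of $\cK$. Taking $z=p-p^*$, we see that the antiautomorphism $\alpha_u:p\mapsto up^*u^\dagger$ of $\cD$ has every piece $p$ as an eigenvector. So does $\alpha_{u'}\alpha_u^{-1}$, which is conjugation by $u'u^\dagger$.

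Now $u'u^\dagger=\eps[u',u^\dagger]\eps$ is a piece. The noncentral element $\eps-\eps^*$ of $\cK$ defines a nontrivial $\ZZ$-grading on $\cL$ with three terms. Since $\cL$ is simple, the middle term is the bracket of the other two. So the elements $u'u^\dagger$ span $\cD$, together with the central piece $\iota\eps$ in the unitary case. Therefore the pieces in $\cD$ commute up to scalars.

Fix $u$, and consider the common eigenspaces of $\alpha_u$ and of the conjugations by pieces. They are one-dimensional, because the center of $\cD$ is $\KK\eps$ and $\alpha_u(\iota\eps)=-\iota\eps$. A product of two pieces in $\cD$ is a common eigenvector, so it is a piece. It follows that every monomial has one of the forms $p$, $pu$, $u^\dagger p$, $u^\dagger pu$, with $p$ a piece in $\cD$. This proves the assertion.

\medskip
\emph{Case 3: $\cB=\KK$.}
This is the only remaining possibility, and here $\cB_0=\CC$. Regard $\cL$ as a subalgebra of $\End(V)$. Its components are one-dimensional and spanned by unitary operators. We claim that any two of these operators $x,y$ commute up to a scalar. The proposition then follows: monomials in $\End(V)$ are common eigenvectors of the operators $\Ad x$, whose common eigenspaces are one-dimensional because $\cL$ generates $\End(V)$.

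The operator $C_x=\Ad x+\Ad x^{-1}=2-\ad x\ad x^\dagger$ preserves each component. In particular, $C_x$ and $C_y$ commute on $\cL$. Put $c=xyx^{-1}y^{-1}$. Since $[x,y]=(c-1)yx$ is a multiple of a unitary operator, $c+c^{-1}$ is a scalar. Since $C_xy\in\CC y$, the operator $c+x^{-1}c^{-1}x$ is a scalar too. Comparing traces, we see that $c$ commutes with $x$. By symmetry, it commutes with $y$.

Suppose that $c$ is not a scalar. Then $V=V'\oplus V''$, where $c$ acts as $\zeta$ on $V'$ and as $\zeta^{-1}$ on $V''$, with $\zeta^2\ne1$. Take eigenvectors $v\in V'$ and $\varphi\in(V'')^*$ of $x$, and put $z_{k,l}=y^kv\otimes\varphi y^{-l}\in\operatorname{Hom}(V'',V')$. For a constant $\nu\ne0$ we have
\[
C_xz_{k,l}=\lambda_{k+l}z_{k,l},\qquad C_yz_{k,l}=z_{k+1,l+1}+z_{k-1,l-1},\qquad\lambda_m=\nu\zeta^m+\nu^{-1}\zeta^{-m}.
\]
In the unitary case, the $z_{k,l}$ lie in $\cL$. As $C_x$ and $C_y$ commute, we get $\lambda_{m+2}=\lambda_m$ for all $m$. This forces $\zeta^2=1$, a contradiction.

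In the other cases $c^*=c^{-1}$, so $V'$ and $V''$ are dual isotropic subspaces, and $\varphi$ is given by an eigenvector $w\in V'$. The operators $C_x$ and $C_y$ commute with $*$. So the formulas above hold for the elements $z_{k,l}-z_{k,l}^*$ of $\cL$, which are, up to sign, the exterior or symmetric products of $y^kv$ and $y^{-l}w$. If $V'$ is reducible under $x$ and $y$, we take $v$ and $w$ in complementary submodules and reach the same contradiction.

If $V'$ is irreducible, then $\zeta$ has order $n/2$. We take $w=v$, so that $\nu=-1$. In the symplectic case, $C_y(v\cdot v)$ is a nonzero multiple of $yv\cdot y^{-1}v$. So $\lambda_2=\lambda_0$ and $\zeta^2=1$. In the orthogonal case $n/2\geq5$, and $C_y(yv\wedge v)$ involves $y^2v\wedge y^{-1}v\ne0$. So $\lambda_3=\lambda_1$ and $\zeta^4=1$. Both conclusions are impossible.
\end{proof}

\section{Classification: the generic grading}\label{s:Xi}

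We return to an arbitrary field $\FF$ of characteristic zero. Let $E_i$ be the primitive central idempotents of $\cB$, put $\cB_i=E_i\cB$, and define $i^*$ by $E_i^*=E_{i^*}$. When we use results over $\CC$, we first pass to a finitely generated subfield over which $\Gamma$ and the $E_i$ are defined.

Let $P=E_i\cK^sE_j\ne0$, and put $P'=E_j\cK^{s^\vee}E_i$. Over $\CC$ we have $P'=P^\dagger$. Put $\omega=\cB_iP\cB_j$ and $\omega'=\cB_jP'\cB_i$. By (B1), $\omega\omega'$ is a nonzero ideal of $\cB_i$. So $\omega\omega'=\cB_i$, and likewise $\omega'\omega=\cB_j$. Thus $\omega$ is an invertible bimodule, and in particular a simple one.

We call the nonzero products of these bimodules \emph{arrows}. They form a groupoid, on which $*$ acts as an antiautomorphism. An arrow contained in $E_i\cR E_j$ is said to have \emph{position} $(i,j)$. For an arrow $\omega$, put $\cK_\omega=\{z-z^*\mid z\in\omega\}$.

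\begin{lemma}\label{lem:arrows}
\begin{enumerate}
\item $\cR$ is the direct sum of the arrows.
\item $\cK_\omega\neq0$ if and only if $\omega$ is generated by some $P=E_i\cK^sE_j$. In this case $\cK_\omega\subseteq\cK^s$ and $\cB_iP=\omega=P\cB_j$.
\item An arrow in position $(i,i^*)$ is fixed by $*$.
\item The arrows in position $(i,i)$ form an abelian group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The arrows span $\cR$ because $\cK$ generates it. Over $\CC$, each arrow is spanned by monomials. Distinct arrows are distinct simple bimodules, so their intersection is zero and they have no monomial in common. By Proposition~\ref{prop:monomials}, their sum is direct.

(2) The space $\cK$ lies in the sum of the arrows generated by the spaces $P$. By (1), $\cK_\omega=0$ for all other arrows. If $P$ generates $\omega$, then $\cK_\omega\subseteq\cK^s$ by (B2). If $j\ne i^*$, this gives $P=\omega$. If $j=i^*$, then $P=\cK_\omega$ is stable under $z\mapsto bz+zb^*$ for $b\in\cB_i$. So $\cB_iP$ and $P\cB_j$ are sub-bimodules of $\omega$.

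(3) For $z\in\omega$, the element $z-z^*$ is homogeneous and lies in $E_i\cR E_{i^*}$. So it lies in a single arrow. By (1), $\omega^*=\omega$.

(4) If $i=i^*$, this follows from (3). Otherwise let $z\in\omega$ and $z'\in\omega'$, with both arrows in position $(i,i)$. The brackets $[z-z^*,z'-z'^*]$ all lie in one component. So their parts $zz'-z'z$ all lie in one arrow. By (1), $\omega\omega'=\omega'\omega$.
\end{proof}

\begin{proposition}\label{prop:Xi}
There is a generic grading $\Xi$ with $\cR_0=\cB$, such that the nonzero spaces $E_i\cR_uE_j$ are the arrows and each $\cK_u$ lies in a component of $\Gamma$.
\end{proposition}

\begin{proof}
Fix an index $o$, and let $T$ be the group of arrows in position $(o,o)$. The connected components of the groupoid give ideals of $\cR$. So there is one, or there are two interchanged by $*$.

In the connected case, let $X$ be the set of arrows in the positions $(i,o)$, and fix an arrow $\xi$ in position $(o,o^*)$. For $x\in X$ put $x^-=(x^*)^{-1}\xi^{-1}$. By Lemma~\ref{lem:arrows}(3), $\xi^*=\xi$ and $\xi t^*=t\xi$ for all $t\in T$. It follows that
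\begin{equation}\label{eq:minus}
(x^-)^-=x,\qquad(xt)^-=x^-t^{-1},\qquad(xy^{-1})^*=y^-(x^-)^{-1}.
\end{equation}
In the disconnected case, let $X$ consist of the arrows in the positions $(i,o)$ and $(i,o^*)$. Let $t\in T$ act on the latter through $t^*$, and put $x^-=(x^*)^{-1}$. Then \eqref{eq:minus} holds again.

Let $G$ be the abelian group generated by the group $T$ and the set $X$, with the relations $xt=x+t$ and $x^-=-x$. It is obtained from $T$ by adjoining a free generator for each pair $i\neq i^*$, and one half of an element of $T$ for each $i=i^*$. So $T$ and $X$ embed in $G$, and $X$ is free. Its blocks correspond to the indices $i$, with $-i=i^*$. Give the arrow $xy^{-1}$ the degree $x-y$. By Lemma~\ref{lem:arrows}(1) and \eqref{eq:minus}, this defines a generic grading with $\cR_0=\cB$.

If $u\notin T$, then a nonzero $\cR_u$ equals $\omega+\omega^*$ for a single arrow $\omega$. So $\cK_u=\cK_\omega$ lies in a component.

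If $u\in T$, then $\cR_u$ is a sum of arrows $\omega_i$ in the positions $(i,i)$, and $\cK_{\omega_i}=\cK_{\omega_{-i}}$. Suppose that $\cK_{\omega_i}$ and $\cK_{\omega_j}$ are nonzero, with $j\ne\pm i$. Replacing $j$ by $-j$ if necessary, take an arrow $\sigma$ in position $(i,j)$. Both $[\cK_{\omega_i},\cK_\sigma]$ and $[\cK_{\omega_j},\cK_\sigma]$ are nonzero subspaces of $\cK_{\omega_i\sigma}$. By the cancellation law, $\cK_{\omega_i}$ and $\cK_{\omega_j}$ have the same label.
\end{proof}

\section{Classification: the admissible set}\label{s:N}

Let $\Xi$ be as in Proposition~\ref{prop:Xi}. If $\cK_u\neq0$, let $\ell(u)$ be its label. Then $\ell(-u)=\ell(u)^\vee$. Put
\[
N=\{u-u'\mid u,u'\in S,\ \ell(u)=\ell(u')\}.
\]
To prove Theorem~\ref{th:main}(2), we must show that $N$ is admissible and that $u\equiv u'$ implies $\ell(u)=\ell(u')$.

A quadruple of elements of $X$ is \emph{reduced} if no two of its entries lie in opposite blocks. Since $X$ is free, a quadruple is reduced if and only if its sum is not in $X+X$. In this case the sum determines the entries up to order and up to \emph{shifts} by elements of $T$.

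Let $a,b\in X$ with $[a]\ne-[b]$. In the connected case, $a+b\in S$ whenever $[a]\neq[b]$. In the disconnected case, $a+b\in S$ if and only if $a$ and $b$ have opposite signs.

\begin{lemma}\label{lem:N1}
The set $N$ satisfies \textup{(N1)}.
\end{lemma}

\begin{proof}
Let $\ell(u)=\ell(u')$. Suppose first that $E_i\cK_u$ and $E_i\cK_{u'}$ are nonzero for some $i$. By Lemma~\ref{lem:arrows}(2), $\cK_{-u'}E_i\cK_u\neq0$. By (B1), this space lies in $\cR_0$. So $u=u'$.

Now let $u-u'\in X+X$. If neither $u$ nor $u'$ is in $T$, then such an $i$ exists, because the quadruple of $u-u'$ is not reduced. So let $u\in T$. Choose $i$ with $E_i\cK_uE_i\ne0$. We may assume that $E_{\pm i}\cK_{u'}=0$. Choose $j$ with $E_j\cK_{u'}\neq0$ and $E_i\cR E_j\ne0$, and take $g\in i-j$. Then $E_i[\cK_u,\cK_g]$ and $E_i[\cK_{u'},\cK_g]$ are nonzero. So the first paragraph applies to $u+g$ and $u'+g$.
\end{proof}

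\begin{lemma}\label{lem:bracket}
Let $a,b,c\in X$, no two of them in opposite blocks. If $a+b\in S$ and $a+c\in S$, then $[\cK_{c-b},\cK_{a+b}]\ne0$.
\end{lemma}

\begin{proof}
Let $z\in E_{[c]}\cR_{c-b}E_{[b]}$ and $x\in\cK_{a+b}$. Then $z^*x=0$, so $[z-z^*,x]=zx-(zx)^*$. By Lemma~\ref{lem:arrows}(2), the products $zx$ span $E_{[c]}\cR_{a+c}E_{-[a]}$. So the brackets span $\cK_{a+c}$.
\end{proof}

\begin{lemma}\label{lem:exchange}
If $u,u'\in S$ and $u-u'\in N$, then $\ell(u)=\ell(u')$.
\end{lemma}

\begin{proof}
Let $0\neq u-u'=a+b+c+d$, where $a+b$ and $-c-d$ lie in $S$ and have the same label. This quadruple is reduced. Bracketing with $\cK_{c-b}$ and using Lemma~\ref{lem:bracket} twice, we obtain the \emph{exchange rule}:
\[
\text{if }a+c\in S\text{ and }b+d\in S,\text{ then }\ell(a+c)=\ell(-b-d).
\]
Before applying it, we may reorder each of the two pairs and shift its entries by $t$ and $-t$.

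Up to a shift, $u$ is a sum of two entries of the quadruple. If it takes one entry from each pair, then one exchange suffices. Otherwise we may assume that $u=a+b+t$, after replacing $(u,u')$ by $(-u',-u)$ if necessary. If the pairs $\{a,b\}$ and $\{c,d\}$ meet a common block, then $u$ is again of the previous kind. If they do not, then $a+c$ and $b+d$ lie in $S$ for a suitable ordering, and two exchanges suffice.
\end{proof}

\begin{lemma}\label{lem:N2}
The set $N$ satisfies \textup{(N2)}.
\end{lemma}

\begin{proof}
Let $u=a+b$, $v=x+y$ and $w=c+d$. We may assume that $\delta=u-v$ and $\delta'=v-w$ are nonzero elements of $N$, so their quadruples are reduced.

Call a reduced quadruple \emph{heavy} if three of its entries lie in one block. If a heavy quadruple has its sum in $S-S$, then any partition of it into two pairs can be shifted so that both pairs have sums in $S$. Indeed, all partitions give the same pairs of blocks.

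\medskip
\emph{Case 1: the quadruple $(a,b,-c,-d)$ of $\delta+\delta'$ is reduced.}
Then $\delta+\delta'\in S-S$ by hypothesis. If $u,v,w\in S$, we are done by Lemma~\ref{lem:exchange}. Otherwise we claim that the three pairs can be ordered and shifted so that
\begin{equation}\label{eq:six}
a-x,\ \ y-b,\qquad x-c,\ \ d-y,\qquad a-c,\ \ d-b
\end{equation}
all lie in $S$.

Assume the claim. By Lemma~\ref{lem:exchange}, $\ell(a-x)=\ell(y-b)$ and $\ell(x-c)=\ell(d-y)$. Moreover $[\cK_{a-x},\cK_{x-c}]\ne0$. This follows from Lemma~\ref{lem:bracket} for $(a,-x,-c)$ if $[c]\neq-[x]$, and for $(-c,x,a)$ otherwise. In the same way, $[\cK_{y-b},\cK_{d-y}]\ne0$. Hence $\ell(a-c)=\ell(d-b)$, that is, $\delta+\delta'\in N$.

In the disconnected case the claim is clear, since $a,b,x,y,c,d$ all have the same sign. Consider the connected case. Each of the three quadruples consists of two of the pairs, and \eqref{eq:six} matches the entries of these two pairs in one of two possible ways. We can prescribe the matchings of any two quadruples. We can also prescribe the shifts of any two quadruples. Call a matching \emph{good} if it matches entries in different blocks. A good matching gives sums in $S$ for all shifts, and a quadruple that is not heavy has a good matching.

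Suppose that one or two of the quadruples are heavy. We choose good matchings for the others, and then suitable shifts for the heavy ones.

Suppose that none is heavy. If both matchings of some quadruple are good, we choose good matchings for the other two. Otherwise each quadruple has a bad matching. Then no pair lies in a single block, so $u,v,w\in S$, which we have excluded.

Finally, the three quadruples cannot all be heavy. For then two of the pairs would lie in single blocks $i$ and $-i$, and the third pair would meet both of these blocks. This contradicts reducedness.

\medskip
\emph{Case 2: the quadruple of $\delta+\delta'$ is not reduced.}
We may assume that $c=a$, and we must show that $b=d$. Write
\[
\delta=b+e_1+e_2+e_3,\qquad-\delta'=d+e_1+e_2+e_3,
\]
where $e_1,e_2,e_3$ are $a,-x,-y$, up to order and up to shifts that preserve their sum. Suppose we can arrange that $e_1+b$, $e_1+d$ and $e_2+e_3$ lie in $S$. Then $\ell(e_1+b)=\ell(e_1+d)$ by Lemma~\ref{lem:exchange}, and $b=d$ by Lemma~\ref{lem:N1}.

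In the disconnected case we take $e_1$ of sign opposite to that of $b$ and $d$. In the connected case we argue as follows.
\begin{itemize}
\item If the $e_k$ lie in three different blocks, we take $e_1$ outside $[b]$ and $[d]$.
\item Suppose that two of them lie in a block $i$, and that one of $b,d$, say $d$, does not. We take $e_1,e_2\in i$. If the quadruple of $\delta$ is heavy, we choose a suitable shift for it. Otherwise any shift works.
\item If $b$, $d$ and exactly two of the $e_k$ lie in $i$, we take $e_2,e_3\in i$ and choose a suitable shift for the heavy quadruple of $\delta$.
\end{itemize}

It remains to treat the case where all five elements lie in one block $i$. Then $i\ne-i$. Write $\delta=p-p'$ and $-\delta'=q-q'$, where $p,q\in i+i$ and $p',q'\in-i-i$ are elements of $S$ with $\ell(p)=\ell(p')$ and $\ell(q)=\ell(q')$. By Lemma~\ref{lem:arrows}(2), the brackets $[\cK_p,\cK_{-q}]$ and $[\cK_{p'},\cK_{-q'}]$ are nonzero. So the elements $p-q$ and $p'-q'$ of $T$ have the same label. By Lemma~\ref{lem:N1} they are equal, and $\delta+\delta'=0$.
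\end{proof}

Lemmas~\ref{lem:N1}, \ref{lem:exchange} and \ref{lem:N2} show that $N$ is admissible and that $\Gamma=\Gamma(\Xi,N)$. This proves Theorem~\ref{th:main}(2).

\section{Group and non-group gradings}\label{s:last}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Let $\Gamma=\Gamma(\Xi,N)$. If $u\equiv u'$ and $u\neq u'$, then $\cR_{u-u'}=0$ by (N1). Hence $\cB_0\subseteq\cR_0$. Since $\rho_0(\cR_0)$ preserves every $\cL_u$, Lemma~\ref{lem:rho} gives $\cR_0\subseteq\cB_0+\KK$. By Proposition~\ref{prop:B} and (G1), $\cR_0=\cB$. This determines the idempotents $E_i$.

By (N1), each $E_i\cL^sE_j$ lies in a single degree. As $\cL$ generates $\cR$, the nonzero spaces $E_i\cR_uE_j$ are exactly the arrows of Section~\ref{s:Xi}. Since $X$ is free, the groupoid and the action of $*$ determine which arrows have the same degree. So $\Gamma$ determines the components of $\Xi$, and hence also the relation $\equiv$. The criterion for equivalence follows, because automorphisms of $\cL$ extend to $(\cR,*)$.
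\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(4)]
If $\langle N\rangle\cap(S-S)=N$, then $\Gamma$ is a grading by $G/\langle N\rangle$.

Conversely, let $\Gamma$ be a grading by an abelian group $H$, which we may take to be divisible. Extend it to $(\cR,*)$. If $\cB=\KK$, then there is no reduced quadruple with sum in $S-S$, so $N=\{0\}$ and there is nothing to prove. Otherwise $\cB$ is generated by $\cB_0$, so it has degree $0$. Then every arrow $\omega$ is homogeneous, of some degree $\chi(\omega)\in H$, and $\chi(\omega^*)=\chi(\omega)$.

In the notation of Proposition~\ref{prop:Xi}, choose $h\in H$ with $2h=\chi(\xi)$, or put $h=0$ in the disconnected case. The assignments $t\mapsto\chi(t)$ and $x\mapsto\chi(x)+h$ respect the defining relations of $G$. They define a homomorphism $G\to H$ that sends each $u\in S$ to the degree of $\cL_u$. It vanishes on $N$. So $u-u'\in\langle N\rangle$ implies $u\equiv u'$.
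\end{proof}

\begin{corollary}\label{cor:refine}
Every set grading on $\cL$ has a refinement by an abelian group that is preserved by all its self-equivalences. In particular, every fine set grading on $\cL$ is a group grading.
\end{corollary}

\begin{proof}
Take the restriction of $\Xi$ to $\cL$.
\end{proof}

The conditions on $N$ take a simple form when $*$ is anisotropic, that is, when $b^*b=0$ implies $b=0$. This includes the compact real forms.

\begin{corollary}\label{cor:anis}
Suppose that $*$ is anisotropic. Then $i=-i$ for every block. A set $N\ni0$ is admissible if and only if its nonzero elements are sums of four elements from distinct blocks, and any two of them $\delta,\delta'$, not necessarily distinct, satisfy:
\begin{enumerate}
\item if they have exactly two blocks in common, then $\delta+\delta'\in N$;
\item if they have at least three blocks in common, then $\delta+\delta'=0$.
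\end{enumerate}
In particular, if $\cR$ is the algebra of matrices of size at most $3$ over a division algebra, then every set grading on $\cL$ is a group grading.
\end{corollary}

\begin{proof}
If $i\ne-i$, then $E_i^*E_i=0$, which is impossible. So a quadruple is reduced if and only if its blocks are distinct. We can write $\delta=u-v$ and $\delta'=v-w$ with $u,v,w\in X+X$ if and only if $\delta$ and $\delta'$ have at least two blocks in common. So (1) and (2) restate (N2), and (2) with $\delta'=\delta$ gives $N=-N$. In the last assertion there are at most three blocks, so $N=\{0\}$.
\end{proof}

\begin{example}
In Example~\ref{ex:so}, take $n=10$ and index the coordinates by the edges of the complete graph on five vertices. The four edges at a vertex form a $4$-subset, and two such subsets share one edge. Let $N$ consist of $0$ and the sums over the subsets at four of the five vertices. These four sums add up to the sum at the fifth vertex, which lies in $S-S$ but not in $N$. So we obtain a set grading on the compact algebra $\mathfrak{so}(10)$ that is not a group grading.
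\end{example}

\begin{corollary}
The number of equivalence classes of set gradings on the compact real Lie algebra $\mathfrak{so}(n)$ is $\exp(\Theta(n^2\log n))$. The number of classes of group gradings is $\exp(O(n^2))$.
\end{corollary}

\begin{proof}
The Killing form is definite, so a group grading is a grading by an elementary abelian $2$-group. It is given by an elementary abelian subgroup of $\mathrm{O}(n)/\{\pm1\}$, say of rank $r$. The preimage $E$ of this subgroup in $\mathrm{O}(n)$ has an abelian subgroup of rank at least $r/2$, so $r\le2n$. The group $E$ is determined by the squares and commutators of $r$ generators. Its representation on $\RR^n$ is a sum of at most $n$ irreducible ones, each chosen among at most $2^{r+1}$. This leaves $2^{O(n^2)}$ possibilities.

By Corollary~\ref{cor:refine}, every set grading is obtained by partitioning the components of a group grading, of which there are fewer than $n^2$. This gives the upper bound for set gradings.

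For the lower bound, put $m=\lfloor n^2/200\rfloor$, and choose $m$ subsets as in Example~\ref{ex:so}, one after another. At each step at most $6m\binom n2$ subsets are excluded, so for large $n$ at least $n^4/50$ choices remain. This yields at least $(n^4/50)^m/m!\geq(4n^2)^m$ families. By Theorem~\ref{th:main}(3), two families give equivalent gradings only if they differ by one of the $n!$ permutations of the coordinates.
\end{proof}

\end{document}
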